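# Vanishing for toric polyhedra, one orbit at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino proved Bott vanishing for Ishida's differential forms on a projective toric polyhedron, using a Frobenius splitting and reduction modulo $p$. We give a shorter proof that is the same over every field. Removing one torus orbit changes the sheaf of forms by a direct sum of copies of a monomial ideal on the orbit closure, and the cohomology of that ideal is read off from a Čech complex. We also give short proofs of Fujino's extension and $E_1$-degeneration theorems.

## 1. Introduction

Let $k$ be any field. A *toric polyhedron* is a reduced closed union $Y$ of torus orbits in a toric variety $X$ over $k$. It may be reducible and need not be equidimensional. Ishida [I] defined sheaves of forms $\widetilde\Omega^a_Y$ on it, recalled in §2. We reprove the main theorem of [F2].

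**Theorem A** (Fujino [F2, Theorem 1.1]). *Let $Y$ be a projective toric polyhedron over $k$, and let $L$ be an ample line bundle on $Y$. Then*
$$H^i(Y,\widetilde\Omega^a_Y\otimes L)=0\qquad\text{for all } i>0,\ a\ge 0 .$$

As in [F2], the fan of $X$ is arbitrary and $L$ need not extend to $X$.

### Previous proofs

For a toric variety $Y$, this is the Bott–Danilov–Steenbrink theorem [D, 7.5.2]. Proofs were given by Batyrev and Cox [BC] in the simplicial case, by Buch, Thomsen, Lauritzen and Mehta [BTLM] using Frobenius liftings, by Mustață [Mu] in the smooth case, and by Fujino [F1] using multiplication maps.

Over $\mathbb C$, Wei [W1] reduced the smooth case to Kawamata–Viehweg vanishing by restricting to one invariant divisor at a time. He notes that the required exact sequence fails for general singular toric varieties, which he treats in [W2] with further tools.

For toric polyhedra, the simplest proof I know in the literature is Fujino's [F2, §§2.2–2.3]. It has four steps.

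1. Construct the multiplication maps $F\colon Y\to Y'\cong Y$.
2. Construct maps $\widetilde\Omega^a_{Y'}\to F_*\widetilde\Omega^a_Y$ and left inverses on charts, check that both are $\mathcal O_{Y'}$-linear, and glue.
3. In characteristic $p$, use $F^*L'\cong L^{\otimes p}$, iterate, and apply Serre vanishing.
4. In characteristic $0$, spread the data out over a finitely generated ring, reduce modulo $p$, and return by semicontinuity.

Step 4 arises because $L$ need not be torus-equivariant. Fujino remarks that he has no combinatorial description of line bundles on $Y$ [F2, Remark 2.1.6]. His characteristic-free argument assumes that $L$ extends to $X$ [F2, Theorem 2.3.5].

### What is new

We replace the splitting and the reduction modulo $p$ by one exact sequence, Lemma 1, which is immediate from the definition of $\widetilde\Omega^a_Y$. It removes an open orbit instead of restricting to a divisor, and so needs no hypothesis on the fan.

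After this step no differential forms remain, and $L$ appears only on a single orbit closure, where every line bundle is equivariant. The proof uses no endomorphism of $Y$, no splitting of sheaves, no spreading out, no semicontinuity, and no distinction between characteristics. Its only inputs are Čech cohomology, Serre vanishing, and the description of line bundles on a toric variety by monomials. Section 5 shows that Serre vanishing can also be avoided.

The reduction is the contribution of this note. The statement it reduces to, Lemma 2, is the known Kodaira vanishing theorem for toric varieties [Mu, Corollary 2.5]. We prove it in full, by the comparison of degrees $m$ and $lm$ that underlies [Mu] and [F1].

Lemma 1 has two antecedents. Over $\mathbb C$, the identity it implies in the Grothendieck group was obtained by Maxim and Schürmann [MS, Theorem 1.1] from motivic Chern classes. Filtrations by faces are also familiar in the theory of squarefree modules; see [Y].

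## 2. Definitions

Let $M$ and $N$ be dual lattices, $\Delta$ a fan in $N_{\mathbb R}$, and $X=X(\Delta)$. The charts $U_\tau=\operatorname{Spec}k[M\cap\tau^\vee]$, for $\tau\in\Delta$, cover $X$ and satisfy $U_\tau\cap U_{\tau'}=U_{\tau\cap\tau'}$. We regard sheaves on closed subschemes as sheaves on $X$.

For $\sigma\in\Delta$, the orbit closure $V(\sigma)$ is a toric variety with character lattice $M_\sigma=M\cap\sigma^\perp$. Let $J_\sigma\subset\mathcal O_{V(\sigma)}$ be the ideal of its *boundary*, the reduced complement of its open orbit.

A subset $\Phi\subset\Delta$ is *star closed* if every cone of $\Delta$ with a face in $\Phi$ belongs to $\Phi$. The associated toric polyhedron is the reduced scheme $Y=Y(\Phi)=\bigcup_{\sigma\in\Phi}V(\sigma)$. We allow $\Phi=\emptyset$.

Sort the exponents on $U_\tau$ by the face of $\tau$ that they cut out:
$$E(\tau,\sigma)=\{m\in M\cap\tau^\vee:\ \tau\cap m^\perp=\sigma\}.$$
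For $m\in M\cap\tau^\vee$, the monomial $x^m$ is nonzero on $V(\sigma)\cap U_\tau$ exactly when $\sigma$ is a face of $\tau\cap m^\perp$. Since $\Phi$ is star closed,
$$\Gamma(U_\tau,\mathcal O_Y)=\bigoplus_{\sigma\in\Phi}\ \bigoplus_{m\in E(\tau,\sigma)}k\,x^m. \tag{1}$$

Ishida's sheaf $\widetilde\Omega^a_Y$ is the $\mathcal O_Y$-submodule of $\mathcal O_Y\otimes_{\mathbb Z}\wedge^aM$ given by
$$\Gamma(U_\tau,\widetilde\Omega^a_Y)=\bigoplus_{\sigma\in\Phi}\ \bigoplus_{m\in E(\tau,\sigma)}k\,x^m\otimes_{\mathbb Z}\wedge^aM_\sigma. \tag{2}$$
In [F2, 2.1.7] it is defined as the module generated by the right side of (2). That side is already a module, because multiplication by a monomial can only shrink $\sigma$ and hence enlarge $M_\sigma$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $\sigma$ be a minimal cone of $\Phi$, so that $\Phi\setminus\{\sigma\}$ is star closed. Put $Y=Y(\Phi)$ and $Z=Y(\Phi\setminus\{\sigma\})$. There is an exact sequence*
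$$0\longrightarrow J_\sigma\otimes_{\mathbb Z}\wedge^aM_\sigma\longrightarrow\widetilde\Omega^a_Y\longrightarrow\widetilde\Omega^a_Z\longrightarrow0 .$$

*Proof.* Let $I\subset\mathcal O_Y$ be the ideal of $Z$. Restriction from $Y$ to $Z$ deletes the summand indexed by $\sigma$ in (1) and in (2). Hence $\widetilde\Omega^a_Y\to\widetilde\Omega^a_Z$ is surjective with kernel $I\otimes_{\mathbb Z}\wedge^aM_\sigma$.

Formula (1) also applies to $V(\sigma)$ and to its boundary. It shows that $\Gamma(U_\tau,I)$ and $\Gamma(U_\tau,J_\sigma)$ both have the basis $\{x^m: m\in E(\tau,\sigma)\}$. So restriction from $Y$ to $V(\sigma)$ maps $I$ isomorphically onto $J_\sigma$. ∎

**Lemma 2.** *Let $V$ be a toric variety that is proper over $k$, or more generally over an affine $k$-scheme of finite type. Let $J$ be the ideal of its boundary and $L$ an ample line bundle on $V$. Then $H^i(V,J\otimes L)=0$ for $i>0$.*

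*Proof.* Here $M$ and $\tau$ refer to the lattice and the cones of $V$. Like every line bundle on a toric variety, $L$ is isomorphic to a sheaf of rational functions generated on each $U_\tau$ by a monomial $x^{u_\tau}$ ([D, §6], [Fu, §§3.3–3.4]). So $\Gamma(U_\tau,J\otimes L^{\otimes l})$ has as a basis the $x^m$ with $m-lu_\tau\in E(\tau,\{0\})$, that is, with
$$\langle m-lu_\tau,\,v\rangle>0\quad\text{for all } v\in\tau\setminus\{0\}. \tag{3}$$

Let $C_l$ be the Čech complex of $J\otimes L^{\otimes l}$ for the finite affine cover $\{U_\tau\}$. The restriction maps are inclusions of subspaces of $k[M]$, so $C_l=\bigoplus_{m\in M}C_l(m)$ splits according to the exponent. Condition (3) holds for the pair $(1,m)$ exactly when it holds for $(l,lm)$. Therefore
$$C_1(m)\cong C_l(lm)\qquad\text{for all } m\in M,\ l\ge1 .$$
By Serre vanishing, $C_l$ has no cohomology in positive degrees when $l$ is large. The same then holds for every $C_1(m)$, and so for $C_1$. ∎

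*Proof of Theorem A.* The set $\Phi$ is finite, because $Y$ is covered by finitely many charts and each chart has finitely many orbits. We use induction on $|\Phi|$, the empty case being trivial.

Tensor the sequence of Lemma 1 with $L$. The left term is a direct sum of copies of $J_\sigma\otimes L|_{V(\sigma)}$, so it has no higher cohomology by Lemma 2. The right term has none by induction. Hence the middle term has none. ∎

The rest of the paper is not needed for Theorem A.

## 4. The extension and degeneration theorems

The same two lemmas prove Fujino's extension theorem. The proof in [F2] uses a toric resolution of singularities and a Kollár-type vanishing theorem.

**Theorem B** ([F2, Theorems 1.5 and 4.5]). *Let $f\colon X\to S$ be a proper toric morphism, $L$ an $f$-ample line bundle, and $Y=Y(\Phi)\subset X$ a toric polyhedron with ideal $\mathcal I_Y$. Then*
$$R^if_*(\mathcal I_Y\otimes L)=0\quad\text{and}\quad R^if_*(L|_Y)=0\qquad\text{for } i>0,$$
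*and $f_*L\to f_*(L|_Y)$ is surjective.*

*Proof.* We may replace $S$ by an invariant affine chart. Then $\Delta$ is finite and $L$ is ample.

Remove the cones of $\Delta\setminus\Phi$ from $\Delta$ in order of increasing dimension. None of them has a face in $\Phi$, so each is minimal when it is removed. By Lemma 1 with $a=0$, the ideal $\mathcal I_Y$ has a finite filtration with quotients $J_\sigma$, for $\sigma\in\Delta\setminus\Phi$. Lemma 2 gives $H^i(X,\mathcal I_Y\otimes L)=0$ for $i>0$.

The case $Y=\emptyset$ gives $H^i(X,L)=0$ for $i>0$. The remaining claims follow from the sequence $0\to\mathcal I_Y\otimes L\to L\to L|_Y\to0$. ∎

The degeneration theorem also needs no reduction modulo $p$. We use the $M$-grading, in the manner of Danilov [D, §12]. The differential of Ishida's complex is $d(x^m\otimes w)=x^m\otimes(m\wedge w)$.

**Theorem C** ([F2, Theorem 1.2]). *For a complete toric polyhedron $Y$, the spectral sequence*
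$$E_1^{a,b}=H^b(Y,\widetilde\Omega^a_Y)\ \Rightarrow\ \mathbb H^{a+b}(Y,\widetilde\Omega^\bullet_Y)$$
*degenerates at $E_1$.*

*Proof.* The Čech double complex of $\widetilde\Omega^\bullet_Y$ for the finite cover $\{Y\cap U_\tau\}_{\tau\in\Phi}$ is $M$-graded. So the spectral sequence is the direct sum of its parts of degree $m\in M$. In degree $0$ we have $d=0$, and that part degenerates at $E_1$.

Now let $m\ne0$ and fix $a$. By (2), the degree $m$ part of the Čech complex of $\widetilde\Omega^a_Y$, including its restriction maps, depends only on which cones $\tau^\vee$ contain $m$ and on the faces $\tau\cap m^\perp$. These data do not change when $m$ is replaced by $lm$ with $l\ge1$. Thus $H^b(Y,\widetilde\Omega^a_Y)$ has isomorphic summands in the degrees $m,2m,3m,\dots$. It is finite-dimensional, so these summands vanish. Hence $E_1=0$ in degree $m$. ∎

## 5. A variant without Serre vanishing

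Lemma 2 can also be proved by the classical convexity method that goes back to Demazure (see [Fu, §3.5]). This gives a proof of Theorem A that never passes to a power of $L$. We use the nerve theorem [B]: the nerve of a finite family of compact convex sets in $\mathbb R^n$ is homotopy equivalent to their union.

**Lemma 2′.** *Let $V$ be a complete toric variety and $L$ a globally generated line bundle, presented by monomials as in Lemma 2. Suppose that $P=\{u\in M: x^u\in H^0(V,L)\}$ affinely spans $M_{\mathbb R}$. Then $H^i(V,J\otimes L)=0$ for $i>0$.*

The hypotheses hold when $L$ is ample [Fu, §3.4].

*Proof.* Global generation gives $\langle u_\tau,v\rangle=\min_{u\in P}\langle u,v\rangle$ for $v\in\tau$. Fix $m\in M$ and put
$$W=\{v\in N_{\mathbb R}:\ \langle u-m,v\rangle\ge0\ \text{ for all }u\in P\}.$$
This closed convex cone contains no line, because $P$ affinely spans $M_{\mathbb R}$. So it has a compact convex cross-section $Q$, which is empty if $W=\{0\}$. Condition (3) with $l=1$ says exactly that $\tau\cap Q=\emptyset$.

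Let $K$ be the full simplex whose vertices are the cones of the fan. Let $K'\subset K$ be the nerve of the cover $\{\tau\cap Q\}$ of $Q$. Then the Čech complex $C_1(m)$ is the relative cochain complex $C^\bullet(K,K';k)$. By the nerve theorem, $K'$ is empty or contractible. Since $K$ is contractible, $H^i(K,K';k)=0$ for $i>0$ in either case. ∎

## References

[B] K. Borsuk, *On the imbedding of systems of compacta in simplicial complexes*, Fund. Math. 35 (1948), 217–234.

[BC] V. Batyrev and D. Cox, *On the Hodge structure of projective hypersurfaces in toric varieties*, Duke Math. J. 75 (1994), 293–338.

[BTLM] A. Buch, J. F. Thomsen, N. Lauritzen and V. Mehta, *The Frobenius morphism on a toric variety*, Tohoku Math. J. 49 (1997), 355–366.

[D] V. I. Danilov, *The geometry of toric varieties*, Russian Math. Surveys 33:2 (1978), 97–154.

[F1] O. Fujino, *Multiplication maps and vanishing theorems for toric varieties*, Math. Z. 257 (2007), 631–641.

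[F2] O. Fujino, *Vanishing theorems for toric polyhedra*, RIMS Kôkyûroku Bessatsu B9 (2008), 81–95; arXiv:0707.3178. Numbering follows the arXiv version.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Ann. of Math. Studies 131, Princeton University Press, 1993.

[I] M.-N. Ishida, *Torus embeddings and de Rham complexes*, in *Commutative Algebra and Combinatorics*, Adv. Stud. Pure Math. 11 (1987), 111–145.

[MS] L. Maxim and J. Schürmann, *Characteristic classes of singular toric varieties*, arXiv:1303.4454.

[Mu] M. Mustață, *Vanishing theorems on toric varieties*, Tohoku Math. J. 54 (2002), 451–470.

[W1] C. Wei, *Bott vanishing via Hodge theory*, arXiv:2310.17380.

[W2] C. Wei, *On the Hodge theory of toroidal embeddings and corresponding vanishings*, arXiv:2410.09899.

[Y] K. Yanagawa, *Sheaves on finite posets and modules over normal semigroup rings*, J. Pure Appl. Algebra 161 (2001), 341–366.
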